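\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
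\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\llrr}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We show that the Gorenstein locus of $\hilb^d(\bbA^n)$ contains, for some $d$, a point whose tangent space has dimension less than $nd$ if and only if $n\ge5$. In five variables we obtain infinitely many elementary Gorenstein components that are smaller than the main component. For $n\ge6$ and every sufficiently large $d$, we show that the punctual Hilbert scheme has a component of dimension less than $(n-1)(d-1)$ whose general point is Gorenstein. Thus Iarrobino's question on small punctual components has an affirmative answer even among Gorenstein algebras.
\end{abstract}

\title{Small Gorenstein components of Hilbert schemes of points}
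\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Gorenstein subschemes form an open locus $\hilb^d_{\Gor}(\bbA^n)$ in the Hilbert scheme of points. This locus governs the difference between cactus and secant varieties \cite{BB}, and it is much better behaved than the whole Hilbert scheme. It is smooth and irreducible for $n\le3$ \cite{Kle98,KMR}, and it is irreducible for $d\le13$ \cite{CJN}. It is nevertheless reducible for $n\ge4$ and large $d$ \cite{Iar84}, \cite[Proposition 6.2]{BB}, and it can be nonreduced \cite{Osz}.

Call a component of $\hilb^d(\bbA^n)$ \emph{small} if its dimension is less than $nd$, the dimension of the main component, and \emph{elementary} if all of its members are supported at a single point. In four and five variables, reducibility of the Gorenstein locus is proved by exhibiting families that are too large to be smoothable, and this method cannot detect small components. The only small elementary Gorenstein component that we have found in the literature is the one of Iarrobino and Emsalem with Hilbert function $(1,6,6,1)$, which has dimension $76<84$ \cite{IE}, \cite[Lemma 6.21]{IK}. Its analogues with Hilbert function $(1,n,n,1)$, for $n\ge8$, are not small \cite{Sza}.

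A stronger form of smallness concerns the punctual Hilbert scheme $\hilb^d(\cO_{\bbA^n,0})$. The curvilinear subschemes fill out a component of dimension $(n-1)(d-1)$, and by a theorem of Gaffney \cite[Theorem 3.5]{Gaf} no component of the smoothable part has lower dimension. Iarrobino \cite[p.~310]{Iar87} asked whether any component at all lies below this bound. Satriano and Staal \cite{SS} found such components in four variables. Their algebras are not Gorenstein: by dividing out socle elements they reach a small component with socle dimension $2$, and they raise the problem of getting down to socle dimension $1$. The $(1,6,6,1)$ component does not violate the bound, since its punctual part has dimension $70>65$. This suggests the following form of Iarrobino's question.

\begin{question}\label{q:main}
For which $n$ does $\hilb^d_{\Gor}(\bbA^n)$ have small components? Can a component of $\hilb^d(\cO_{\bbA^n,0})$ with Gorenstein general point have dimension less than $(n-1)(d-1)$?
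\end{question}

We answer the second part, and we show that five is the exact threshold in the first part as far as tangent spaces can detect. The base field $\kk$ is algebraically closed of characteristic $0$.

\begin{theorem}\label{thm:main}
Fix $n$, and let $d$ be any sufficiently large integer.
\begin{enumerate}
\item If $n\ge5$, then $\hilb^d_{\Gor}(\bbA^n)$ has a component of dimension less than $nd$.
\item If $n\ge6$, then $\hilb^d(\cO_{\bbA^n,0})$ has a component of dimension less than $(n-1)(d-1)$ whose general point is Gorenstein.
\end{enumerate}
\end{theorem}

The new case of (i) is $n=5$. Both parts follow from a bound on tangent spaces. Let $S=\kk[x_1,\dots,x_n]$ and $\fm=\llrr{x_1,\dots,x_n}$, and write $T_{[I]}=\Hom_S(I,S/I)$ for the tangent space to the Hilbert scheme at $[I]$.

\begin{theorem}\label{thm:tangent}
There is an absolute constant $C$ with the following properties.
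\begin{enumerate}
\item For all $n\ge5$ and $d\ge1$, some $\fm$-primary Gorenstein ideal $I$ of colength $d$ satisfies
\[
\dim T_{[I]}\le\Bigl(n-\frac{18}{35}\Bigr)d+Cd^{3/4}.
\]
\item For all $n\ge6$ and $d\ge1$, some $\fm$-primary Gorenstein ideal $I$ of colength $d$ satisfies
\[
\dim T_{[I]}\le\Bigl(n-\frac{20}{11}\Bigr)d+Cd^{4/5}.
\]
\end{enumerate}
\end{theorem}

The components in Theorem \ref{thm:main}(i) could conceivably all be assembled from finitely many elementary ones. A second construction shows that there are infinitely many small elementary Gorenstein components, already in five variables.

\begin{theorem}\label{thm:elementary}
For every sufficiently large $e$, there is a homogeneous Gorenstein ideal $I\subset\kk[x_1,\dots,x_5]$ of colength
\[
d=\frac{e(e+1)(4e-1)}{3}-2
\]
that has trivial negative tangents and satisfies $\dim T_{[I]}\le5d-2e^2+O(e)$. Every component of $\hilb^d(\bbA^5)$ through $[I]$ is elementary and small.
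\end{theorem}

Neither construction has a counterpart in four variables.

\begin{theorem}\label{thm:four}
Let $A=\kk[x_1,\dots,x_4]/I$ be Gorenstein of length $d$. Then
\[
\dim T_{[I]}=4d+\tfrac12\dim T^2(A/\kk,A).
\]
If moreover $I$ is homogeneous with trivial negative tangents, then every component of $\hilb^d(\bbA^4)$ through $[I]$, reduced or not, has dimension at least $4d$.
\end{theorem}

In particular, the socle dimension $2$ reached in \cite{SS} is the least possible for a point of $\hilb^d(\bbA^4)$ with tangent space of dimension less than $4d$. Together, the theorems give the threshold announced above.

\begin{corollary}\label{cor:threshold}
The following are equivalent:
\begin{enumerate}
\item $n\ge5$;
\item for some $d$, a point of $\hilb^d_{\Gor}(\bbA^n)$ has tangent space of dimension less than $nd$;
\item some homogeneous Gorenstein ideal in $n$ variables has trivial negative tangents and lies on a small component.
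\end{enumerate}
\end{corollary}

Let us describe the methods and their origins. The algebras of \cite{SS} are the Segre products of $\kk[u_1,u_2]/\llrr{u_1^{n_1},u_2^{n_2}}$ with $\kk[v_1,v_2]$. We take instead the Segre product of two complete intersections with the same socle degree. This is Gorenstein, and its conormal module turns out to be short, but it needs too many variables. The second step is to project the Segre cone birationally onto a hypersurface. We show that this affects the relevant lengths only in lower-order terms.

Theorem \ref{thm:elementary} uses general Gorenstein quotients of the cone over the Veronese surface in $\bbP^4$, together with Jelisiejew's criterion \cite{Jel19}. Families of Gorenstein quotients of a graded ring were studied by Kleppe \cite{Kle06}, and cubics apolar to a Veronese surface by Ranestad and Voisin \cite{RV}. Theorem \ref{thm:four} combines Gorenstein duality with the idea behind Walker's proof of the total rank conjecture \cite{Wal}, which is to split the tensor square of a resolution into its symmetric and alternating parts.

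Some cases are not settled here. We do not know whether Theorem \ref{thm:main}(ii) holds for $n=4$ or $5$. Theorem \ref{thm:four} does not exclude generically nonreduced small Gorenstein components in four variables, and we do not claim that the components we construct are generically reduced. Iarrobino's original question in three variables \cite[Problem IV]{Jel24} is not addressed.

\section{Preliminaries}

\subsection{Notation}
We write $\ell(M)=\dim_\kk M$. A graded algebra is \emph{standard} if it is generated over $\kk$ by finitely many elements of degree $1$. An ideal $I$ is called \emph{Gorenstein} if $S/I$ is Artinian and Gorenstein.

If $\varphi$ is a nonzero linear functional on a standard graded algebra $R$ that vanishes in all large degrees, we set
\[
\varphi^\perp:=\{g\in R\mid\varphi(gR)=0\}.
\]
Then $R/\varphi^\perp$ is a local Artinian Gorenstein algebra. As a module it is isomorphic to $R\varphi\subset\Hom_\kk(R,\kk)$, so its length is the rank of the bilinear form $(g,h)\mapsto\varphi(gh)$. A graded Gorenstein quotient of socle degree $s$ arises in this way from a functional concentrated in degree $s$.

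\subsection{Tangents and Obstructions}
Let $A=S/I$ be Artinian Gorenstein. Then $\Hom_A(-,A)$ is exact and preserves length, so
\begin{equation}\label{eq:tangent}
\dim T_{[I]}=\ell(I/I^2).
\end{equation}
If $A$ is graded of socle degree $s$, then for every finite graded $A$-module $M$ we have
\begin{equation}\label{eq:dual}
\Hom_A(M,A)_i\cong(M_{s-i})^*.
\end{equation}
For $n\le3$, the Gorenstein locus is smooth of dimension $nd$ \cite{Kle98,KMR}, so
\begin{equation}\label{eq:three}
\ell(I/I^2)=n\,\ell(S/I)\qquad\text{for Gorenstein $I$ and $n\le3$.}
\end{equation}

Choose a surjection from a finite free module $F$ onto $I$, with kernel $Z$, and let $\Kos\subset Z$ be the submodule of Koszul relations. By definition, $T^2(A/\kk,A)$ is the cokernel of $\Hom(F,A)\to\Hom(Z/\Kos,A)$. It is therefore the $A$-dual of $(Z\cap IF)/\Kos$. Since $\Sym^2I\cong IF/\Kos$, we obtain the well-known description (cf.~\cite{SV})
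\begin{equation}\label{eq:T2}
T^2(A/\kk,A)\cong\Hom_A\bigl(\ker(\Sym^2I\to I^2),A\bigr),
\end{equation}
which respects the gradings when $I$ is homogeneous.

\subsection{Jelisiejew's Criterion}
A homogeneous $\fm$-primary ideal $I$ has \emph{trivial negative tangents} if $\Hom_S(I,S/I)_{<0}$ is spanned by the $n$ partial derivatives. In characteristic $0$ these are linearly independent, so it is enough to check that this space has dimension at most $n$.

\begin{theorem}[{\cite[Theorems 1.2, 4.2 and 4.5]{Jel19}}]\label{thm:Jel}
Suppose that $I$ has trivial negative tangents, and let $A=S/I$. Then every component of the Hilbert scheme through $[I]$ is elementary. Moreover, the Hilbert scheme has an obstruction theory at $[I]$ with obstruction space $T^2(A/\kk,A)_{\ge0}$.
\end{theorem}

Finally, we record the effect of adding a variable. If $I'=\llrr{I,y}\subset S[y]$, then $I'/I'^2\cong I/I^2\oplus Ay$. Hence
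\begin{equation}\label{eq:variable}
\dim T_{[I']}=\dim T_{[I]}+\ell(A),
\end{equation}
and $I'$ has trivial negative tangents whenever $I$ does.

\section{Segre Products of Complete Intersections}\label{sec:segre}

Fix integers $a,b,p,q\ge2$ with $a(p-1)=b(q-1)=:s$. Let
\[
R:=\bigoplus_{t\ge0}\kk[u_1,\dots,u_a]_t\otimes\kk[v_1,\dots,v_b]_t
\]
be the coordinate ring of the Segre variety $\bbP^{a-1}\times\bbP^{b-1}$. It is a standard graded domain of dimension $a+b-1$. The complete intersections
\[
B:=\kk[u_1,\dots,u_a]/\llrr{u_1^p,\dots,u_a^p},\qquad
B':=\kk[v_1,\dots,v_b]/\llrr{v_1^q,\dots,v_b^q}
\]
both have socle degree $s$. Let $h$ and $h'$ be their Hilbert functions, and define $J\subset R$ by
\[
A:=R/J=\bigoplus_tB_t\otimes B'_t.
\]
The pairing $A_t\times A_{s-t}\to A_s\cong\kk$ is a tensor product of two perfect pairings. Thus $A$ is Gorenstein of socle degree $s$, and $\ell(A)=\sum_th(t)h'(t)$.

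\begin{lemma}\label{lem:count}
For every $t$, the dimension of $(J/J^2)_t$ is at most
\[
a\,h(t-p)h'(t)+b\,h(t)h'(t-q)+
\begin{cases}
ab\,h(t-p)h'(t-q)&\text{if }t<p+q,\\
0&\text{if }t\ge p+q.
\end{cases}
\]
\end{lemma}

\begin{proof}
To a monomial $u^\alpha v^\beta\in R_t$ we attach the integers
\[
\lambda:=\sum_i\lfloor\alpha_i/p\rfloor,\qquad\lambda':=\sum_j\lfloor\beta_j/q\rfloor.
\]
The ideal $J$ is spanned by the monomials with $(\lambda,\lambda')\ne(0,0)$. Among the exponents $\alpha$ of degree $t$, exactly $h(t)$ have $\lambda=0$ and exactly $a\,h(t-p)$ have $\lambda=1$. The analogous counts hold for $\beta$. The three terms in the statement therefore count the monomials with $(\lambda,\lambda')=(1,0)$, those with $(0,1)$, and those with $(1,1)$ and $t<p+q$. We show that all other monomials of $J$ lie in $J^2$.

If $\lambda\ge2$, write $u^\alpha=u_i^pu^{\alpha'}$, where $u^{\alpha'}$ is still divisible by the $p$th power of a variable. Factor $v^\beta=v^{\beta_1}v^{\beta_2}$ with $|\beta_1|=p$. Then $u_i^pv^{\beta_1}$ and $u^{\alpha'}v^{\beta_2}$ both lie in $J$. The case $\lambda'\ge2$ is symmetric.

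If $\lambda=\lambda'=1$ and $t\ge p+q$, write $u^\alpha=u_i^pu^{\alpha'}$ and $v^\beta=v_j^qv^{\beta'}$. As $|\beta'|=t-q\ge p$, we may factor $v^{\beta'}=v^{\beta_1}v^{\beta_2}$ with $|\beta_1|=p$. Then $u_i^pv^{\beta_1}$ and $u^{\alpha'}v_j^qv^{\beta_2}$ both lie in $J$.
\end{proof}

We now specialize the parameters. For $a\in\{2,3\}$ and $m\ge1$, let $A_m=R/J_m$ be the algebra given by
\[
b=3,\qquad p=\frac{6m}{a}+1,\qquad q=2m+1,\qquad s=6m.
\]

\begin{proposition}\label{prop:segre}
As $m\to\infty$, the following hold.
\begin{enumerate}
\item If $a=2$, then $\dim R=4$ and
\[
\ell(A_m)=\tfrac{35}{2}m^4+O(m^3),\qquad\ell(R/J_m^2)\le\tfrac{157}{2}m^4+O(m^3).
\]
\item If $a=3$, then $\dim R=5$ and
\[
\ell(A_m)=\tfrac{88}{5}m^5+O(m^4),\qquad\ell(R/J_m^2)\le\tfrac{368}{5}m^5+O(m^4).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Define Lipschitz functions $L$ and $G$, vanishing outside $[0,6]$, by
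\[
L(\tau):=\min(\tau,6-\tau),\qquad
G(\tau):=\begin{cases}
\tau^2/2&0\le\tau\le2,\\
3-(\tau-3)^2&2\le\tau\le4,\\
(6-\tau)^2/2&4\le\tau\le6.
\end{cases}
\]
Expanding the Hilbert series $(1-z^q)^3/(1-z)^3$ gives $h'(t)=m^2G(t/m)+O(m)$, uniformly in $t$. If $a=3$, then $h=h'$. If $a=2$, then $h(t)=mL(t/m)+O(1)$. Hence $\ell(A_m)$ and the sums over $t$ of the terms in Lemma \ref{lem:count} are Riemann sums. With $r=\dim R$, each equals $m^r$ times the corresponding integral, up to an error $O(m^{r-1})$.

For $a=2$, splitting the integrals at the break points gives
\begin{align*}
\int L(\tau)G(\tau)\,d\tau&=2\Bigl(2+\frac{27}{4}\Bigr)=\frac{35}{2},\\
\int L(\tau-3)G(\tau)\,d\tau&=\frac54+2=\frac{13}{4},\\
\int L(\tau)G(\tau-2)\,d\tau&=\frac{11}{24}+\frac{67}{24}+\frac{16}{3}=\frac{103}{12},\\
\int_3^5L(\tau-3)G(\tau-2)\,d\tau&=\frac{17}{24}+\frac{49}{12}=\frac{115}{24}.
\end{align*}
Since $\ell(R/J^2)=\ell(A)+\ell(J/J^2)$, the leading coefficient in our bound for $\ell(R/J_m^2)$ is
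\[
\frac{35}{2}+2\cdot\frac{13}{4}+3\cdot\frac{103}{12}+6\cdot\frac{115}{24}=\frac{157}{2}.
\]
For $a=3$ we have
\[
\int G(\tau)^2\,d\tau=\frac{88}{5},\qquad
\int G(\tau)G(\tau-2)\,d\tau=\frac{104}{15},\qquad
\int_2^4G(\tau-2)^2\,d\tau=\frac85,
\]
and the leading coefficient is $\frac{88}{5}+6\cdot\frac{104}{15}+9\cdot\frac85=\frac{368}{5}$.
\end{proof}

\section{Projecting to a Hypersurface}\label{sec:projection}

The two Segre rings above have $6$ and $9$ generators. The next result moves Gorenstein quotients of any $r$-dimensional graded domain into $r+1$ variables. It also lets us prescribe the length exactly, by attaching a curvilinear tail.

\begin{proposition}\label{prop:projection}
Let $R$ be a standard graded domain of dimension $r\ge2$. There is a constant $C_R$ with the following property. Let $A=R/J$ be a graded Artinian Gorenstein quotient of socle degree $s\ge1$, and let $d\ge\ell(A)+2s+2$. Then there is an $\fm$-primary Gorenstein ideal $I\subset S=\kk[x_1,\dots,x_{r+1}]$ of colength $d$ with
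\[
\ell(I/I^2)\le\ell(R/J^2)+C_R\bigl(s^{r-1}+d-\ell(A)\bigr).
\]
\end{proposition}

\begin{proof}
All implied constants in this proof depend only on $R$.

\emph{Step 1: the hypersurface.} Choose $r$ linear forms giving a Noether normalization of $R$. By the primitive element theorem, these and one further general linear form generate the fraction field of $R$. Let $R'\subset R$ be the subalgebra generated by the $r+1$ forms. Then $R$ is finite and birational over $R'$, and $R'=S/\llrr{f}$ for a single form $f$.

A point of $\Proj R'$ gives a graded surjection $\rho\colon R'\to\kk[z]$. Its kernel $\fp$ is nonzero and is generated by linear forms. Multiplying a nonzero homogeneous element of the conductor by a nonzero linear form in $\fp$, we get a homogeneous element $c\ne0$ with
\[
cR\subset\fp\subset R'.
\]
The rings $R/cR$ and $R/c^2R$ have dimension $r-1$, so
\begin{equation}\label{eq:errors}
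\varepsilon:=\dim(R/R')_{\le s}=O(s^{r-1}),\qquad\dim(R/c^2R)_{\le2s+1}=O(s^{r-1}).
\end{equation}

\emph{Step 2: the algebra and its length.} Write $J=\varphi^\perp$, with $\varphi$ concentrated in degree $s$. The form $\varphi(gh)$ has rank $\ell(A)$ on $R_{\le s}$. The rank $\nu_0$ of its restriction to $R'_{\le s}$ therefore satisfies
\[
\ell(A)-2\varepsilon\le\nu_0\le\ell(A).
\]
Let $\psi_i(g)$ be the coefficient of $z^i$ in $\rho(g)$. For $N\ge2s+1$, put
\[
\Phi:=\varphi|_{R'}+\psi_N,\qquad J':=\Phi^\perp\subset R'.
\]
We compute $\ell(R'/J')=\dim R'\Phi$. Elements of degree greater than $s$ annihilate $\varphi$, so $U:=R'_{>s}\Phi$ has basis $\psi_0,\dots,\psi_{N-s-1}$. For $g\in R'_{\le s}$ we have
\[
g\Phi=g\varphi|_{R'}+\sum_{i=0}^s\psi_i(g)\,\psi_{N-i}.
\]
The first term is concentrated in degrees at most $s$, and the second in degrees at least $N-s>s$. Hence $R'\Phi/U$ is isomorphic to the image of the map
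\[
R'_{\le s}\longrightarrow\frac{(R'_{\le s})^*}{\kk\psi_0+\dots+\kk\psi_s}\oplus\kk[z]_{\le s},
\qquad g\longmapsto\bigl(g\varphi|_{R'},\rho(g)\bigr).
\]
The rank $\nu$ of this map is independent of $N$, and $|\nu-\nu_0|\le s+1$. We conclude that
\[
\ell(R'/J')=N-s+\nu.
\]
For $N=2s+1$ this is at most $\ell(A)+2s+2\le d$. We can therefore choose $N\ge2s+1$ with $\ell(R'/J')=d$, and then
\begin{equation}\label{eq:N}
N=d+s-\nu\le d-\ell(A)+2s+1+2\varepsilon.
\end{equation}
Let $I\subset S$ be the preimage of $J'$. It is an $\fm$-primary Gorenstein ideal of colength $d$.

\emph{Step 3: the square of the ideal.} The ideal $J'$ contains $J\cap\fp$, and hence contains $cJ$ and $\fp_{>s}$. It also contains $R'_{>N}$. Since $R'$ is standard and $\fp$ is generated by linear forms, $J'^2$ contains the homogeneous ideal
\[
K:=c^2J^2+(\fp^2)_{\ge2s+2}+R'_{\ge2N+2}.
\]
In low degrees, the inclusion $R'\subset R$ and the isomorphism $c^2R/c^2J^2\cong R/J^2$ give
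\[
\dim(R'/K)_{\le2s+1}\le\dim(R/c^2J^2)_{\le2s+1}\le\dim(R/c^2R)_{\le2s+1}+\ell(R/J^2).
\]
For $2s+2\le j\le2N+1$ we have $\dim(R'/K)_j\le\dim(R'/\fp^2)_j\le r+1$, because $\fp$ is the ideal of a line in $\bbA^{r+1}$. In higher degrees $R'/K$ vanishes. By \eqref{eq:errors} and \eqref{eq:N},
\[
\ell(R'/J'^2)\le\ell(R/J^2)+O\bigl(s^{r-1}+d-\ell(A)\bigr).
\]
Finally, $f\in I$, so $(I^2+\llrr f)/I^2$ is a cyclic $S/I$-module and has length at most $d$. Therefore
\[
\ell(I/I^2)=\ell(S/I^2)-d\le\ell\bigl(S/(I^2+\llrr f)\bigr)=\ell(R'/J'^2).\qedhere
\]
\end{proof}

\section{Trivial Negative Tangents in Five Variables}\label{sec:veronese}

In this section $P:=\kk[w_1,w_2,w_3]$, and $V\subset P_2$ is the span of
\[
w_1w_2,\quad w_1w_3,\quad w_2w_3,\quad w_1^2-w_2^2,\quad w_1^2-w_3^2.
\]
One checks directly that $V\cdot V=P_4$ and $V\cdot P_1=P_3$. Let $R:=\kk[V]\subset P$, graded so that $V$ has degree $1$. Then $R_1=V$, and $R_j=P_{2j}$ for $j\ne1$. Write $R=S/\fa$, where $S=\kk[x_1,\dots,x_5]$. The surface $X=\Proj R\subset\bbP^4$ is the classical isomorphic projection of the Veronese surface, so $X\cong\bbP^2$ and $\cO_X(1)=\cO_{\bbP^2}(2)$.

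\subsection{The Construction}
Let $e\ge3$, and let $\varphi$ be a general functional on $P_{4e-2}$. It defines a Gorenstein quotient $B=P/\fb$ of socle degree $4e-2$. Its restriction to $R$ defines a Gorenstein quotient $A=R/J=S/I$ of socle degree $s=2e-1$.

\begin{lemma}\label{lem:B}
The minimal free resolution of $B$ has the form
\[
0\to P(-4e-1)\to P(-2e-1)^{4e+1}\to P(-2e)^{4e+1}\to P.
\]
Moreover, $\ell(B)=\frac13e(2e+1)(4e+1)$ and $\fb^2=P_{\ge4e}$.
\end{lemma}

\begin{proof}
A general functional defines a compressed algebra \cite{Iar84}. Here this means that $\fb_i=0$ for $i\le2e-1$. Symmetry of the Hilbert function then gives
\[
\dim\fb_{2e}=\dim P_{2e}-\dim P_{2e-2}=4e+1,\qquad
\ell(B)=\binom{2e+2}{3}+\binom{2e+1}{3}.
\]
The resolution is self-dual with last twist $4e+1$, so a generator of degree $i$ corresponds to a minimal syzygy of degree $4e+1-i$. Generators have degree at least $2e$ and syzygies have degree at least $2e+1$, which forces $i=2e$.

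By \eqref{eq:three}, we have $\ell(P/\fb^2)=4\ell(B)=\binom{4e+2}{3}=\ell(P/P_{\ge4e})$. As $\fb^2\subset P_{\ge4e}$, the two ideals are equal.
\end{proof}

\begin{lemma}\label{lem:A}
The algebra $A$ has length $d=\frac13e(e+1)(4e-1)-2$. We have $J_{<e}=0$, $J_e=\fb_{2e}$, $J^2=R_{\ge2e}$, and
\[
\ell(J/J^2)=3d-2e^2+e+7.
\]
\end{lemma}

\begin{proof}
For $j\le e$ we have $s-j\ge2$, so $R_{s-j}=P_{2s-2j}$ and $J_j=R_j\cap\fb_{2j}$. This gives $J_{<e}=0$ and $J_e=\fb_{2e}$. By Lemma \ref{lem:B}, $J_e\cdot J_e=P_{4e}=R_{2e}$, so $J^2=R_{\ge2e}$. For $j\ge2$,
\[
\dim R_{<j}=\tfrac16j(j+1)(4j-1)-1.
\]
Symmetry gives $d=2\dim R_{<e}$, while $\ell(J/J^2)=\dim R_{<2e}-d$. Both formulas follow.
\end{proof}

\subsection{Negative Tangents}

\begin{proposition}\label{prop:tnt}
For $e\gg0$, the ideal $I$ has trivial negative tangents.
\end{proposition}

\begin{proof}
There is an exact sequence of graded modules
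\begin{equation}\label{eq:homs}
0\to\Hom_A(J/J^2,A)\to\Hom_S(I,A)\to\Hom_S(\fa,A).
\end{equation}
By Lemma \ref{lem:A}, $J/J^2$ vanishes in degrees greater than $s$. By \eqref{eq:dual}, the first term therefore vanishes in negative degrees.

Take $e$ larger than the degrees of the minimal generators and first syzygies of $\fa$. Since $A$ and $R$ agree in degrees below $e$, we have $\Hom_S(\fa,A)_{<0}=\Hom_S(\fa,R)_{<0}$. As $R$ is a domain, $\Hom_S(\fa,R)_i$ embeds in $H^0(X,\cN_X(i))$, where $\cN_X$ is the normal bundle. The Euler sequences of $\bbP^2$ and $\bbP^4$ give
\begin{equation}\label{eq:normal}
0\to\cO_{\bbP^2}(2i+1)^3\to\cO_{\bbP^2}(2i+2)^5\to\cN_X(i)\to0.
\end{equation}
Thus $h^0(\cN_X(-1))=5$, and $h^0(\cN_X(i))=0$ for $i\le-2$. Hence $\dim\Hom_S(I,A)_{<0}\le5$.
\end{proof}

\subsection{The Dimension of the Tangent Space}
Lemma \ref{lem:A} provides a saving of about $2e^2$. We show that the equations of $X$ cost only $2d+O(e)$, so that the saving survives.

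\begin{proposition}\label{prop:veronese}
We have $\ell(I/I^2)\le5d-2e^2+O(e)$.
\end{proposition}

\begin{proof}
Let $E:=\fa/\fa^2$. The sequence $E/JE\to I/I^2\to J/J^2\to0$ is exact. By Lemma \ref{lem:A}, it suffices to prove that $\ell(E/JE)\le2d+O(e)$.

Define graded $P$-modules $M$ and $Q$ by the exact sequence
\[
0\to M\to V\otimes P(-2)\xrightarrow{\ \partial\ }P(-1)^3\to Q\to0,
\]
where $\partial$ is the Jacobian matrix of the five quadrics. These modules do not depend on $e$. The associated sequence of sheaves is dual to \eqref{eq:normal} with $i=0$. Hence $Q$ has finite length and $M$ sheafifies to the conormal bundle of $X$. Differentiation defines an $R$-linear map $E\to\bigoplus_jM_{2j}$ that is an isomorphism of sheaves on $X$. So there is a constant $j_0$ such that $E_j\to M_{2j}$ is bijective for all $j\ge j_0$.

For a graded $P$-module of finite length, let $\ell_\ev$ and $\ell_\odd$ denote the dimensions of its even and odd parts. We first claim that
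\begin{equation}\label{eq:compare}
\ell(E/JE)\le\ell_\ev(M/\fb M)+O(e).
\end{equation}
If $j\ge e+j_0$, then the isomorphism $E_j\cong M_{2j}$ carries $J_eE_{j-e}$ onto $\fb_{2e}M_{2j-2e}=(\fb M)_{2j}$. Thus $\dim(E/JE)_j\le\dim(M/\fb M)_{2j}$. If $j<e+j_0$, we use
\[
\dim(E/JE)_j-\dim(M/\fb M)_{2j}\le(\dim E_j-\dim M_{2j})+(4e+1)\dim M_{2j-2e}.
\]
Summed over $j<e+j_0$, the first term on the right is bounded and the second is $O(e)$. This proves \eqref{eq:compare}.

Next, the complex
\[
0\to M\otimes_PB\to B(-2)^5\to B(-1)^3\to0
\]
has homology modules $\Tor^P_i(Q,B)$ for $i=2,1,0$. By Lemma \ref{lem:B}, each has length at most $(4e+1)\ell(Q)$. Taking Euler characteristics in even degrees gives
\[
\ell_\ev(M/\fb M)=5\ell_\ev(B)-3\ell_\odd(B)+O(e).
\]
Finally, $\ell_\ev(B)=2\sum_{j<e}\dim P_{2j}=d+2$, and the formula for $\ell(B)$ gives $\ell_\odd(B)=d+2+e$. Hence $\ell_\ev(M/\fb M)=2d+O(e)$, as required.
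\end{proof}

\section{The Obstruction in Four Variables}\label{sec:four}

Now let $S=\kk[x_1,\dots,x_4]$, and let $A=S/I$ be Gorenstein of length $d$. Let $\cF$ be a free resolution of $A$ with $\cF_0=S$. The involution $y\otimes y'\mapsto(-1)^{|y||y'|}y'\otimes y$ of $\cF\otimes_S\cF$, where $|y|$ is the homological degree, induces an involution $\sigma$ on
\[
H_i:=\Tor_i^S(A,A).
\]
We write $H_i^\pm$ for its eigenspaces.

\begin{lemma}\label{lem:signs}
We have $H_0=H_0^+\cong A$, $H_1=H_1^-\cong I/I^2$, and $H_2^-\cong\ker(\Sym^2I\to I^2)$.
\end{lemma}

\begin{proof}
The first statement is clear. The module $H_1\cong I/I^2$ is generated by the classes of the cycles $1\otimes y-y\otimes1$ with $y\in\cF_1$, and these are anti-invariant.

The complex $\cF/\cF_0$ is a resolution of $I$ shifted by one. The projection $\cF\otimes\cF\to(\cF/\cF_0)\otimes(\cF/\cF_0)$ commutes with the involutions. On second homology it induces, up to sign, the composite of connecting maps
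\[
H_2\cong\Tor_1^S(I,A)\cong\ker(I\otimes_SI\to I^2)\subset I\otimes_SI.
\]
Because of the shift, the involution acts on $I\otimes_SI$ by $g\otimes g'\mapsto-g'\otimes g$. Its $(-1)$-eigenspace is thus $\Sym^2I$, and the last statement follows.
\end{proof}

\begin{lemma}\label{lem:trace}
We have
\[
\sum_i(-1)^i\dim H_i=0\qquad\text{and}\qquad\sum_i(-1)^i\tr(\sigma|H_i)=16d,
\]
and there are perfect pairings $H_i^\pm\times H_{4-i}^\pm\to\kk$. If $A$ is graded of socle degree $s$, then these pair degree $j$ with degree $2s+4-j$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the Koszul complex over $S\otimes_\kk S$ on the four elements $x_i\otimes1-1\otimes x_i$. It resolves $S$. It carries an algebra involution that exchanges the two factors $S$ and acts by $-1$ on the four exterior generators. Put
\[
\mathcal K:=(A\otimes_\kk A)\otimes_{S\otimes S}\mathcal D,\qquad\text{so that}\qquad
\mathcal K_i=A\otimes_\kk A\otimes_\kk\textstyle\bigwedge^i\kk^4.
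\]
The complex $(\cF\otimes_\kk\cF)\otimes_{S\otimes S}\mathcal D$ maps to both $\mathcal K$ and $\cF\otimes_S\cF$ by quasi-isomorphisms that commute with the involutions. We may therefore compute with $\mathcal K$.

We have $\dim\mathcal K_i=\binom4id^2$. The exchange of factors on $A\otimes_\kk A$ has trace $d$, so $\tr(\sigma|\mathcal K_i)=(-1)^i\binom4id$. Alternating sums of dimensions and of traces are unchanged on passing to homology, which proves the two formulas.

Choose a functional $\varphi$ on $A$ for which the form $\varphi(gh)$ is nondegenerate. In the graded case, take it to be concentrated in degree $s$. Multiplication followed by $\varphi\otimes\varphi$ gives perfect pairings
\[
\mathcal K_i\times\mathcal K_{4-i}\to\mathcal K_4\cong A\otimes_\kk A\to\kk.
\]
They are $\sigma$-invariant, because $\sigma$ acts trivially on $\bigwedge^4\kk^4$. Since $\mathcal K_5=0$, the Leibniz rule shows that the differential is self-adjoint up to sign. The pairings therefore descend to perfect $\sigma$-invariant pairings on homology. The statement about degrees holds because the exterior generators have internal degree $1$.
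\end{proof}

\begin{proposition}\label{prop:four}
We have $\ell(I/I^2)=4d+\frac12\dim T^2(A/\kk,A)$. If $I$ is homogeneous, then also
\[
\dim T^2(A/\kk,A)_{\ge0}\le\tfrac12\dim T^2(A/\kk,A).
\]
\end{proposition}

\begin{proof}
Put $t=\ell(I/I^2)$. By the two lemmas, $\sigma$ acts by $+1$ on $H_0$ and $H_4$, which have dimension $d$, and by $-1$ on $H_1$ and $H_3$, which have dimension $t$. The formulas of Lemma \ref{lem:trace} become
\begin{align*}
2d-2t+\dim H_2^++\dim H_2^-&=0,\\
2d+2t+\dim H_2^+-\dim H_2^-&=16d.
\end{align*}
Subtracting gives $t=4d+\frac12\dim H_2^-$. By \eqref{eq:T2} and Lemma \ref{lem:signs}, $T^2(A/\kk,A)$ is the $A$-dual of $H_2^-$, which proves the first claim.

In the graded case, \eqref{eq:dual} shows that $T^2(A/\kk,A)_{\ge0}$ is dual to $(H_2^-)_{\le s}$. By Lemma \ref{lem:trace}, this space has the same dimension as $(H_2^-)_{\ge s+4}$, so it accounts for at most half of $H_2^-$.
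\end{proof}

\section{Proofs of the Theorems and Further Examples}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
Let $R$ and $A_m=R/J_m$ be as in Proposition \ref{prop:segre}, with $a=2$ for part (i) and $a=3$ for part (ii). Put $r=\dim R$. Given a large integer $d$, let $m$ be maximal with $\ell(A_m)+12m+2\le d$. Proposition \ref{prop:segre} gives $m=O(d^{1/r})$ and $d-\ell(A_m)=O(m^{r-1})$.

By Proposition \ref{prop:projection} and \eqref{eq:tangent}, there is an $\fm$-primary Gorenstein ideal $I$ of colength $d$ in $r+1$ variables with
\[
\dim T_{[I]}\le\ell(R/J_m^2)+O(m^{r-1})\le\gamma d+O(d^{1-1/r}).
\]
Here $\gamma=\frac{157}{35}=5-\frac{18}{35}$ when $r=4$, and $\gamma=\frac{368}{88}=6-\frac{20}{11}$ when $r=5$. The finitely many remaining values of $d$ are covered by curvilinear ideals after enlarging the constant. For larger $n$, apply \eqref{eq:variable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
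Let $I$ be as in Theorem \ref{thm:tangent}. Every component through $[I]$, of either the Hilbert scheme or the punctual Hilbert scheme, has dimension at most $\dim T_{[I]}$. Its general point is Gorenstein, because this is an open condition. For large $d$, the bound is less than $nd$ in case (i). It is less than $(n-1)(d-1)$ in case (ii), since $\frac{20}{11}>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elementary}]
Take the ideal $I$ of \S\ref{sec:veronese}. Its colength is given by Lemma \ref{lem:A}. The components through $[I]$ are elementary by Proposition \ref{prop:tnt} and Theorem \ref{thm:Jel}. They are small for large $e$ by Proposition \ref{prop:veronese} and \eqref{eq:tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four} and Corollary \ref{cor:threshold}]
The formula for $\dim T_{[I]}$ is Proposition \ref{prop:four}. Suppose that $I$ is homogeneous with trivial negative tangents. By Theorem \ref{thm:Jel}, the completed local ring at $[I]$ is the quotient of a power series ring in $\dim T_{[I]}$ variables by at most $\dim T^2(A/\kk,A)_{\ge0}$ equations. By Krull's height theorem and Proposition \ref{prop:four}, each of its components has dimension at least
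\[
\dim T_{[I]}-\tfrac12\dim T^2(A/\kk,A)=4d.
\]

In Corollary \ref{cor:threshold}, statements (ii) and (iii) fail for $n=4$ by Theorem \ref{thm:four}. They fail for $n\le3$ because the Gorenstein locus is smooth of dimension $nd$. They hold for $n\ge5$ by Theorem \ref{thm:elementary}, after adding variables as in \eqref{eq:variable}.
\end{proof}

We close with two variations on the constructions.

\begin{example}
In nine variables, the Segre products themselves give explicit \emph{elementary} Gorenstein components below Iarrobino's bound. Take $a=b=3$ in Proposition \ref{prop:segre}. Then $R=S/\fa$, where $\fa$ is generated by the $2\times2$ minors of a generic $3\times3$ matrix. Moreover $A_m=S/I$, where $I$ is the sum of $\fa$ and the $(2m+1)$st powers of the six ideals generated by a row or a column.

By Lemma \ref{lem:count}, $J_m/J_m^2$ vanishes in degrees greater than $s=6m$. The cone over $\bbP^2\times\bbP^2$ is rigid \cite{Sch}, which means that $\Hom_S(\fa,R)$ is generated by the nine partial derivatives. The sequence \eqref{eq:homs} then shows, as in Proposition \ref{prop:tnt}, that $I$ has trivial negative tangents for large $m$.

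The $R$-module $E=\fa/\fa^2$ has rank $4$. It thus has a graded free submodule of rank $4$ whose quotient has dimension at most $4$. Since $E/J_mE$ vanishes in degrees greater than $s+2$, we get $\ell(E/J_mE)\le4d+O(m^4)$, where $d=\ell(A_m)$. Proposition \ref{prop:segre} gives $\ell(J_m/J_m^2)\le\frac{35}{11}d+O(m^4)$. Therefore
\[
\dim T_{[I]}\le\tfrac{79}{11}d+O(m^4),
\]
which is less than $8(d-1)$ for large $m$.
\end{example}

\begin{example}
The saving in Theorem \ref{thm:tangent} can be made proportional to $n$. Keep $a=b=3$ and fix $j\ge1$. The algebra $A_m^{\otimes j}$ is a graded Gorenstein quotient of the $5j$-dimensional domain $R^{\otimes j}$. Its conormal module is a direct sum of $j$ modules of the form $(J_m/J_m^2)\otimes A_m^{\otimes(j-1)}$. Applying Proposition \ref{prop:projection} as before, we obtain local Gorenstein algebras of every large length $d$ in $n=5j+1$ variables with
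\[
\dim T_{[I]}\le\Bigl(\frac{35j}{11}+1+o(1)\Bigr)d=\Bigl(\frac{7n+4}{11}+o(1)\Bigr)d.
\]
\end{example}

Proposition \ref{prop:projection} also indicates a route to Theorem \ref{thm:main}(ii) in five variables. It would suffice to find a four-dimensional domain and a family as in Proposition \ref{prop:segre}(i) for which the ratio $\frac{157}{35}$ is replaced by a number less than $4$.

\begin{question}
Is there a Gorenstein ideal $I\subset\kk[x_1,\dots,x_5]$ with $\ell(I/I^2)<4\,\ell(S/I)$?
\end{question}

\end{document}
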